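# Bounded solutions and quotient topologies for $p$-adic differential equations

Claude

*Autonomous unpublished manuscript*

## Contents

1. Introduction
2. Bounded vectors of a differential module
3. The closure of zero over the Robba ring
4. The Fuchs decomposition without a Diophantine condition
5. An irreducible module of slope zero
6. Exponents of second order equations over a number field

## 1. Introduction

In [CM3], Christol and Mebkhout put topologies $\mathcal T_\gamma$, $\gamma\ge0$, on rings of differential operators. They obtain the slope decomposition, and then the index theorem, by studying the closure of zero for the quotient topologies $\mathcal T_{\gamma,Q}$. They leave two conjectures about slope zero, one topological ([CM3, 6.1-5]) and one arithmetic ([CM3, 7.7-1]).

We prove the first conjecture in a stronger form. The second is the more important, and we fall short of it: we prove it only for a class of second order equations, at almost all primes.

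Let $\mathcal R$ be the Robba ring over a maximally complete $p$-adic field $K$.

**Theorem 3.2-1.** *Let $M$ be a differential module over $\mathcal R$ and let $\gamma\ge0$. The closure of zero for $\mathcal T_{\gamma,Q}$ is a differential submodule of $M$. The separated quotient is a differential module, and its topology is the natural $\mathcal{LF}$ topology.*

For $\gamma=0$ this proves [CM3, Conjecture 6.1-5], which was known when the differences of the exponents are non-Liouville ([CM3, 6.1-6]). It also gives the finiteness statement over $\mathcal R$ left open in [CM3, 3.2-7]. The proof rests on the self-duality of $\mathcal R$, familiar from [CM1] and [Cr].

To identify the separated quotient we prove a Fuchs theorem with no arithmetic hypothesis.

**Theorem 4.2-1.** *A differential module on an open annulus is a direct sum of modules $x^\alpha$, $\alpha\in\mathbb Z_p$, if and only if its solutions converge and are bounded on every generic disc.*

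Thus the separated quotient of $M$ for $\mathcal T_{0,Q}$ is its largest quotient of the form $\bigoplus\mathcal Rx^{\alpha_i}$, whether or not Liouville numbers occur.

The Fuchs theorem of [CM2], its second proof by Dwork [D], and its refinements by Kedlaya [K2] and Wang [W] separate two exponents only when their difference is non-Liouville. That hypothesis compensates for the polynomial growth of Taylor coefficients allowed by the Dwork–Robba bounds [DR]. Our proof starts from Dwork's: the projectors we use are his averages over $p$-power roots of unity, and we select residue classes by a determinant as he does. The additional point is that boundedness makes these projectors converge. The principle that a bounded cocycle can be trivialized goes back to Gottschalk and Hedlund [GH].

Boundedness cannot be replaced by any unbounded rate of growth. We construct modules of slope zero whose solutions grow arbitrarily slowly and which are irreducible on every annulus. They are separated on each annulus, yet zero is dense in them over $\mathcal R$. So Theorem 3.2-1 cannot be obtained by passing to the limit in the corresponding result on annuli, [CM3, 3.2-1].

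Section 2 introduces bounded vectors. Sections 3 and 4 prove the two theorems above, and Section 5 constructs the examples. Section 6, which is independent of the others, deduces the partial result on [CM3, 7.7-1] from Christol's transfer theorem.

### Notation

The field $K$ has characteristic zero and is maximally complete, with $|p|=1/p$. For an interval $I\subset\,]0,\infty[$, let $\mathcal A(I)$ be the ring of Laurent series converging for $|x|\in I$. It carries the norms $|\sum a_nx^n|_\rho=\max|a_n|\rho^n$, which are logarithmically convex in $\log\rho$. We write $\operatorname{ct}(f)$ for the constant term of $f$. The ring $\mathcal R=\bigcup_r\mathcal A([r,1[)$ has the locally convex inductive limit topology, which is separated.

Over these rings, finitely generated ideals are principal ([L], [CM3, 3.1-1]). Hence a saturated submodule of a finite free module is finite free, with free quotient.

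A differential module is a finite free module with a connection. A basis defines norms $|\cdot|_\rho$ on it and a *natural topology*. We put

$$\theta=x\frac d{dx},\qquad \theta_k=\binom\theta k=\frac{x^k}{k!}\frac{d^k}{dx^k}.$$

The modules $\mathcal A(I)x^\alpha$ and $\mathcal Rx^\alpha$ have a basis vector on which $\theta$ acts by $\alpha$.

The topology $\mathcal T_\gamma$ on $\mathcal A([r,1[)[\theta]$ is defined by the norms

$$\Big|\sum a_k\theta_k\Big|_{\gamma,\rho}=\max_k|a_k|_\rho\,\rho^{-\gamma k},\qquad r\le\rho<1.$$

On $\mathcal D=\mathcal R[\theta]$ it is the locally convex inductive limit. The topology $\mathcal T_{\gamma,Q}$ on a module is the quotient topology for a finite set of generators. It does not depend on the generators, and morphisms are continuous for it ([CM3, 2.3]).

## 2. Bounded vectors of a differential module

### 2.1. Leibniz formulas

Vandermonde's identity gives

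$$\theta_k(v\otimes w)=\sum_{i+j=k}\theta_iv\otimes\theta_jw,\tag{1}$$

and the same formula for the product of a function and a vector. Since $\theta_kx^n=\binom nkx^n$, we have

$$|\theta_kf|_\rho\le|f|_\rho.\tag{2}$$

This inequality extends to the fraction field of $\mathcal A(I)$: apply (1) to $f\cdot f^{-1}=1$ and use induction on $k$.

Let $v$ lie in a differential module $N$ and $g$ in its dual $N^\vee$. From $\langle\theta g,v\rangle=\theta\langle g,v\rangle-\langle g,\theta v\rangle$ we get

$$\langle\theta_kg,v\rangle=\sum_{i+j=k}\theta_i\Big\langle g,\binom{-\theta}jv\Big\rangle.\tag{3}$$

Here $\binom{-\theta}j$ is a linear combination of $\theta_0,\dots,\theta_j$ with integer coefficients.

### 2.2. The submodule of bounded vectors

Let $I$ be open, and contained in $]0,1[$ if $\gamma>0$. Let $N$ be a differential module over $\mathcal A(I)$ with basis $e_1,\dots,e_m$.

**Definition 2.2-1.** A sequence $(u_k)$ of functions or vectors is *$\gamma$-bounded* if $\sup_k|u_k|_\rho\rho^{\gamma k}<\infty$ for every $\rho\in I$. A vector $v$ is *$\gamma$-bounded* if the sequence $(\theta_kv)$ is. The module $N$ is *bounded* if all its vectors are $0$-bounded.

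These notions do not depend on the basis.

**Lemma 2.2-2.**

1. *The $\gamma$-bounded vectors form a saturated submodule of $N$, stable under $\theta$.*
2. *A vector $g\in N^\vee$ is $\gamma$-bounded if and only if each sequence $(\langle g,\theta_ke_i\rangle)_k$ is $\gamma$-bounded.*

*Proof.* By (1) and (2), the bound in the definition is preserved under multiplication by any element of the fraction field. So the $\gamma$-bounded vectors form a saturated submodule. The operator $\theta$ commutes with $\theta_k$ and is continuous for each $|\cdot|_\rho$, which gives stability.

Formulas (2) and (3) give the sufficiency in the second assertion. Exchanging the roles of $g$ and $v$ in (3) gives the necessity. ∎

### 2.3. Solutions on generic discs

Let $G_k$ be the matrix whose rows are the coordinates of the vectors $\theta_ke_i$. Let $t$ be a generic point of absolute value $\rho$. Then $\sum_kG_k(t)z^k$ is the fundamental matrix of solutions of $N$ at $t$, in the variable $z=x/t-1$.

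Recall that $N$ has the *Robba property* if this series converges for $|z|<1$, for all $\rho\in I$. The module $N$ is bounded exactly when the series is moreover bounded on that disc, for all $\rho\in I$.

**Lemma 2.3-1.** *If a module of rank one has the Robba property, then it and its dual are bounded.*

*Proof.* The series $u(z)=\sum G_k(t)z^k$ solves a first order equation without singularities on $|z|<1$, and $u(0)=1$. It therefore has no zero on this disc. By its Newton polygon, all its coefficients have absolute value at most $1$. The same then holds for $1/u$, which is the series attached to the dual basis. ∎

## 3. The closure of zero over the Robba ring

### 3.1. Continuous linear forms

Let $M$ be a differential module over $\mathcal R$, with basis $e_1,\dots,e_m$ and connection matrix defined on $[r_0,1[$. Let $B_\gamma(M)$ be the set of vectors that are $\gamma$-bounded on some interval $]r,1[$. By Lemma 2.2-2 it is saturated and stable under $\theta$. It is therefore a differential submodule, and a direct summand as an $\mathcal R$-module.

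**Proposition 3.1-1.** *Every linear form $\ell:M\to K$ that is continuous for $\mathcal T_{\gamma,Q}$ has the form $\ell(v)=\operatorname{ct}\langle g,v\rangle$ with $g\in B_\gamma(M^\vee)$.*

*Proof.* The forms $P\mapsto\ell(Pe_i)$ are continuous on $\mathcal A([r,1[)[\theta]$ for each $r\in[r_0,1[$. So there are $C_r>0$ and $r'\in\,]r,1[$ such that, for all $n\in\mathbb Z$, $k\ge0$ and $i$,

$$|\ell(x^{-n}\theta_ke_i)|\le C_r\max(r^{-\nu},r'^{-\nu}),\qquad \nu=n+\gamma k.\tag{4}$$

Let $r_1$ be the value of $r'$ for $r=r_0$, and put

$$g_{k,i}=\sum_{n\in\mathbb Z}\ell(x^{-n}\theta_ke_i)\,x^n.$$

Fix $\rho\in\,]r_1,1[$ and choose $r\in\,]\rho,1[$. Use (4) with $r$ when $\nu\ge0$, and with $r_0$ when $\nu<0$. This gives

$$|\ell(x^{-n}\theta_ke_i)|\,\rho^{\nu}\le\begin{cases}C_r(\rho/r)^\nu&\text{if }\nu\ge0,\\ C_{r_0}(\rho/r_1)^\nu&\text{if }\nu<0.\end{cases}$$

Hence $g_{k,i}\in\mathcal A(]r_1,1[)$, and the sequences $(g_{k,i})_k$ are $\gamma$-bounded.

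Define $g\in M^\vee$ by $\langle g,e_i\rangle=g_{0,i}$. The forms $\ell$ and $\operatorname{ct}\langle g,\cdot\rangle$ agree on the vectors $x^{-n}e_i$. For $r>r_1$ both are continuous on $\bigoplus\mathcal A([r,1[)e_i$, where these vectors span a dense subspace. So they agree on $M$.

Evaluating on $x^{-n}\theta_ke_i$ now gives $g_{k,i}=\langle g,\theta_ke_i\rangle$. By Lemma 2.2-2, $g$ is $\gamma$-bounded. ∎

### 3.2. The separated quotient

Put $\overline M=B_\gamma(M^\vee)^\vee$. The canonical morphism $\pi:M\to\overline M$ is surjective, because $B_\gamma(M^\vee)$ is a direct summand of $M^\vee$.

**Theorem 3.2-1.** *The closure of zero in $M$ for $\mathcal T_{\gamma,Q}$ is the differential submodule $\ker\pi$. The quotient topology on $\overline M$ is its natural topology.*

*Proof.* Choose a basis $g_1,\dots,g_s$ of $B_\gamma(M^\vee)$, and use it to identify $\overline M$ with $\mathcal R^s$. The composite $\mathcal D^m\to M\to\overline M$ has components

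$$P=\sum_ka_k\theta_k\ \longmapsto\ \sum_ka_k\langle g_j,\theta_ke_i\rangle.$$

By Lemma 2.2-2, for every $\rho$ close to $1$ the right side has norm at most $C_\rho|P|_{\gamma,\rho}$. The composite is therefore continuous for the natural topology of $\overline M$.

An $\mathcal R$-linear section of $\pi$, followed by $M=\mathcal R^m\subset\mathcal D^m$, is a continuous section of this composite. So the natural topology of $\overline M$ is the quotient topology. It is separated, so $\ker\pi$ contains the closure of zero.

Conversely, suppose $v$ is not in the closure of zero. Since $K$ is maximally complete, the Hahn–Banach theorem [I] gives a continuous form $\ell$ with $\ell(v)\ne0$. By Proposition 3.1-1, $\langle g,v\rangle\ne0$ for some $g\in B_\gamma(M^\vee)$. Thus $\pi(v)\ne0$. ∎

**Corollary 3.2-2.** *The topology $\mathcal T_{\gamma,Q}$ on $M$ is separated if and only if it is the natural topology. In particular [CM3, Conjecture 6.1-5] is true.*

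## 4. The Fuchs decomposition without a Diophantine condition

### 4.1. Spectral projectors

Let $N$ be a bounded module over $\mathcal A(I)$, with $I$ open. By (1), (2) and logarithmic convexity, each compact interval $J\subset I$ has a constant $C_J$ such that

$$|\theta_kv|_\rho\le C_J|v|_\rho\qquad(k\ge0,\ \rho\in J).$$

This holds for $v$ in $N$ or in $N_J=\mathcal A(J)\otimes N$.

By Mahler's theorem [M], the functions $\binom sk$ form an orthonormal basis of the space $C(\mathbb Z_p,K)$ of continuous functions. The map $\varphi\mapsto\varphi(\theta)$ therefore extends from polynomials to an algebra homomorphism on $C(\mathbb Z_p,K)$, with

$$|\varphi(\theta)v|_\rho\le C_J\|\varphi\|\,|v|_\rho.$$

Let $E_{a,h}$ be the operator attached to the indicator function of $a+p^h\mathbb Z_p$. For fixed $h$, as $a$ runs over the classes modulo $p^h$, these are mutually orthogonal projectors with sum $1$. They have norm at most $C_J$ and satisfy

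$$E_{a,h}(x^nv)=x^nE_{a-n,h}v,\qquad |(\theta-a)E_{a,h}v|_\rho\le C_Jp^{-h}|v|_\rho.\tag{5}$$

On $\mathcal A(I)$ itself, $E_{a,h}$ keeps the monomials $x^n$ with $n\equiv a\pmod{p^h}$.

**Lemma 4.1-1.** *Let $\Phi:N_0\times\dots\times N_m\to\mathcal A(I)$ be a horizontal $\mathcal A(I)$-multilinear map on bounded modules. If $E_{a_i,h}v_i=v_i$ for all $i$, then $\Phi(v_0,\dots,v_m)$ contains only monomials $x^n$ with $n\equiv\sum a_i\pmod{p^h}$.*

*Proof.* Define a linear map $\Lambda$ on polynomials in $s_0,\dots,s_m$ by

$$\Lambda\Big(\prod_i\varphi_i(s_i)\Big)=\Phi\big(\varphi_0(\theta)v_0,\dots,\varphi_m(\theta)v_m\big).$$

By Mahler's theorem in several variables, $\Lambda$ extends continuously to $C(\mathbb Z_p^{m+1},K)$, and the formula then holds for continuous $\varphi_i$. We also have

$$\Lambda\big(\varphi(s_0+\dots+s_m)\big)=\varphi(\theta)\,\Phi(v_0,\dots,v_m),$$

by the Leibniz rule for polynomials $\varphi$, and by continuity in general. Taking for $\varphi$ the indicator function of $a+p^h\mathbb Z_p$ gives

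$$E_{a,h}\Phi(v_0,\dots,v_m)=\sum_{b_0+\dots+b_m\equiv a}\Phi(E_{b_0,h}v_0,\dots,E_{b_m,h}v_m).$$

This vanishes unless $a\equiv\sum a_i\pmod{p^h}$. ∎

**Lemma 4.1-2.** *Let $J$ be a compact interval in the interior of a compact interval $J'$. Let $(f_h)$ be a bounded sequence in $\mathcal A(J')$ such that $f_h$ contains only monomials $x^n$ with $n\notin[-n_h,n_h]$, where $n_h\to\infty$. Then $f_h\to0$ in $\mathcal A(J)$.*

*Proof.* Estimate the positive powers at the right endpoint of $J'$ and the negative powers at its left endpoint. This gives $|f_h|_\rho\le C\eta^{n_h}$ on $J$, for some $\eta<1$. ∎

### 4.2. The decomposition theorem

**Theorem 4.2-1.** *Let $N$ be a differential module of rank $m$ over $\mathcal A(I)$, with $I$ open. Then $N$ is bounded if and only if*

$$N\simeq\bigoplus_{i=1}^m\mathcal A(I)x^{\alpha_i}\quad\text{for some }\alpha_1,\dots,\alpha_m\in\mathbb Z_p.$$

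*Proof.* Such a direct sum is bounded, because $\binom\alpha k\in\mathbb Z_p$ for $\alpha\in\mathbb Z_p$.

Suppose conversely that $N$ is bounded, with basis $e_1,\dots,e_m$. Let $e_0$ be the basis of $(\bigwedge^mN)^\vee$ dual to $e_1\wedge\dots\wedge e_m$. This rank one module is bounded, by (1) and Lemma 2.3-1. Put

$$\Phi(v_0,\dots,v_m)=\langle v_0,v_1\wedge\dots\wedge v_m\rangle.$$

*Choice of the exponents.* We have $\Phi(e_0,\dots,e_m)=1$, and each projector of level $h$ is a sum of $p$ projectors of level $h+1$. Multilinearity and the ultrametric inequality allow us to choose $\alpha_0,\dots,\alpha_m\in\mathbb Z_p$, one digit at a time, so that

$$d_h=\Phi(E_{\alpha_0,h}e_0,\dots,E_{\alpha_m,h}e_m)$$

satisfies $|\operatorname{ct}(d_h)|\ge1$ for all $h$.

For $1\le i\le m$ put $s_{i,h}=E_{\alpha_i,h}e_i$, and let $S_h$ be the matrix of these vectors. Write $E_{\alpha_0,h}e_0=f_he_0$. Then $d_h=f_h\det S_h$, and the sequences $S_h$, $f_h$, $d_h$ are bounded on every compact subinterval of $I$.

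*The vectors $s_{i,h}$ form bases.* By Lemma 4.1-1, the powers of $x$ occurring in $d_h$ lie in one class modulo $p^h$. This is the class of zero, since $\operatorname{ct}(d_h)\ne0$. By Lemma 4.1-2, $d_h-\operatorname{ct}(d_h)\to0$ on every compact $J\subset I$.

For large $h$, therefore, $d_h$ is a unit of $\mathcal A(J)$ whose inverse has norm at most $1$. Since $(\det S_h)^{-1}=f_h/d_h$, the matrix $S_h$ is invertible over $\mathcal A(J)$, and its inverse is bounded independently of $h$.

*The projectors converge.* Fix $v\in N$ and $a\in\mathbb Z_p$. Take compact intervals $J\subset J'\subset I$, with $J$ in the interior of $J'$. For large $h$ write

$$v=\sum_{i=1}^m w_{i,h}\,s_{i,h+1},$$

where the $w_{i,h}$ are bounded in $\mathcal A(J')$. By (5),

$$(E_{a,h}-E_{a,h+1})v=\sum_{i=1}^m w'_{i,h}\,s_{i,h+1},$$

where $w'_{i,h}$ is the part of $w_{i,h}$ formed by the monomials $x^n$ with

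$$|n+\alpha_i-a|=p^{-h}.$$

A given integer $n$ satisfies this equality for at most one $h$. So any finite set of integers is avoided for large $h$, whatever the arithmetic nature of $\alpha_i-a$. Lemma 4.1-2 gives $w'_{i,h}\to0$ on $J$. The norms are ultrametric and $J$ is arbitrary, so $E_{a,h}v$ converges in $N$.

*Conclusion.* In particular $s_i=\lim_hs_{i,h}$ exists, and (5) gives $\theta s_i=\alpha_is_i$. On each compact $J$, the matrices $S_h$ converge and their inverses are bounded, so the inverses converge too. Hence $s_1,\dots,s_m$ is a basis of $N$. ∎

### 4.3. Consequences for the topology $\mathcal T_{0,Q}$

**Corollary 4.3-1.** *Let $M$ be a differential module over $\mathcal R$. Its separated quotient for $\mathcal T_{0,Q}$ is its largest quotient of the form $\bigoplus\mathcal Rx^{\alpha_i}$ with $\alpha_i\in\mathbb Z_p$. In particular, $M$ is separated if and only if it has this form.*

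*Proof.* A basis of $B_0(M^\vee)$ spans a bounded module on some $]r,1[$. By Theorem 4.2-1, $B_0(M^\vee)$ has the stated form, and so does its dual $\overline M$.

For $\alpha\in\mathbb Z_p$, the module $\mathcal Rx^\alpha$ is separated by Theorem 3.2-1. Every morphism $M\to\mathcal Rx^\alpha$ is continuous, so it factors through $\overline M$. ∎

The monodromy filtration of [CM3, 6.1-7] now has a counterpart for every $M$. Put $W_0=M$, and let $W_{k+1}$ be the closure of zero in $W_k$ for its own topology $\mathcal T_{0,Q}$.

**Corollary 4.3-2.** *The filtration $(W_k)$ is stationary, and its graded pieces are direct sums of modules $\mathcal Rx^\alpha$, $\alpha\in\mathbb Z_p$. It ends at zero if and only if $M$ is a successive extension of such modules.*

*Proof.* The graded pieces are given by Corollary 4.3-1. They are free, so the rank drops at each strict inclusion.

If $M$ is a successive extension of modules $\mathcal Rx^\alpha$, every nonzero differential submodule has a nonzero morphism to one of them. So $W_{k+1}\ne W_k$ whenever $W_k\ne0$. The converse is immediate. ∎

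## 5. An irreducible module of slope zero

### 5.1. Construction

We use successive conjugations, following the method of Anosov and Katok [AK].

**Theorem 5.1-1.** *Let $\psi:\mathbb N\to[1,\infty[$ tend to infinity. There is a differential module $N$ of rank two over $\mathcal A(]0,\infty[)$ such that:*

1. *$N$ has the Robba property, and $|G_k|_\rho=O(\psi(k))$ for each $\rho$;*
2. *for every nonempty open interval $I$, the module $N_I$ has no differential submodule of rank one.*

*Proof.* Put

$$C=\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad \Pi=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad J_j=\Big[\frac1{j+2},\,j+2\Big].$$

Fix a sequence $(\sigma_j)$ that is dense in $\mathbb R$. We construct invertible matrices $U_j$ of Laurent polynomials, starting from $U_0=1$ and $n_{-1}=1$.

Given $U_0,\dots,U_j$, let $\beta_j\ge1$ be the maximum of $|U_i|_\rho$ and $|U_i^{-1}|_\rho$ for $i\le j$ and $\rho\in J_j$. Choose a power $n_j$ of $p$ so large that

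$$n_j\ge4\beta_j^4\,n_{j-1},\qquad \psi(k)\ge\beta_j^2\ \text{ for all }k\ge n_j\beta_j^{-2}.\tag{6}$$

Choose $b_j\in p^{\mathbb Z}$ such that $\rho_j=|b_j|^{1/n_j}$ has logarithm within $(\log p)/n_j$ of $\sigma_j$. Put

$$D_j=\operatorname{diag}(b_j^{-1}x^{n_j},1),\qquad U_{j+1}=U_jCD_j,\qquad A_j=-\theta(U_j)U_j^{-1}.$$

Then

$$A_{j+1}-A_j=-n_j\,U_jC\Pi C^{-1}U_j^{-1},\tag{7}$$

which has norm at most $\beta_j^2/n_j$ on $J_j$. So $A_j$ converges to a matrix $A$ over $\mathcal A(]0,\infty[)$. Let $N$ be the module attached to the system $\theta y+Ay=0$. Its dual is the module of column vectors with the operator $\theta+A$.

*Growth of solutions.* Let $t$ be generic of absolute value $\rho$, and put $x=t(1+z)$. The matrix $Y_j=U_j(x)U_j(t)^{-1}$ solves $\theta Y_j+A_jY_j=0$, and

$$Y_{j+1}-Y_j=\big((1+z)^{n_j}-1\big)\,U_j(x)\,C\Pi C^{-1}U_j(t)^{-1}.$$

For $i\ge1$ we have $|\binom{n_j}i|\le\min(1,i/n_j)$. So when $\rho\in J_j$, the coefficient of $z^k$ in $Y_{j+1}-Y_j$ has norm at most

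$$\beta_j^2\min(1,k/n_j)\le\min(k,\psi(k)),$$

by (6). The finitely many other indices $j$ contribute bounded series. Thus $Y_j$ converges, on each disc $|z|\le\lambda<1$, to the fundamental matrix of $N$. Its coefficients are $O(\psi(k))$. This proves the first assertion.

*Irreducibility.* Suppose $N_I$ has a differential submodule of rank one. Its annihilator in $N_I^\vee$ has rank one and has the Robba property. By Lemma 2.3-1 and Theorem 4.2-1, there are a nonzero vector $v$ over $\mathcal A(I)$ and $\alpha\in\mathbb Z_p$ with $(\theta+A)v=\alpha v$.

Fix compact intervals $J\subset J'\subset I$, with $J$ of positive length and in the interior of $J'$. Consider only those $j$ for which $J'\subset J_j$. Put

$$w_j=U_j^{-1}v,\qquad u_j=C^{-1}w_j=D_jw_{j+1}.$$

Since $C\in SL_2(\mathbb Z)$, the vectors $u_j$ and $w_j$ have the same norms. By (7),

$$(\theta-\alpha-n_j\Pi)u_j=-C^{-1}U_j^{-1}(A-A_{j+1})U_jC\,u_j.$$

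By (6) it follows that

$$|(\theta-\alpha-n_j\Pi)u_j|_\rho\le\tfrac14|n_j|\,|u_j|_\rho\qquad(\rho\in J').$$

Let $cx^k$, with $c=(c_1,c_2)$, be a monomial of $u_j$ that attains its norm at some $\rho\in J$. The last inequality gives

$$\max\big(|k-\alpha-n_j|\,|c_1|,\ |k-\alpha|\,|c_2|\big)\le\tfrac14|n_j|\,|c|.$$

At least one of $|k-\alpha-n_j|$ and $|k-\alpha|$ is $\ge|n_j|$, so one coordinate of $c$ has absolute value at most $|c|/4$. The other has absolute value $|c|$. We obtain:

- (a) $|k-\alpha|\le|n_j|$;
- (b) both coordinates of $Cc$ have absolute value at least $|c|/2$.

The function $\log|w_j|_\rho$ is convex in $\log\rho$, and on $J'$ it differs from $\log|v|_\rho$ by at most $\log\beta_j$. Its slopes on $J$ are therefore $O(1+\log\beta_j)=o(n_j)$. By (a) they are congruent modulo $n_j$. So for large $j$ this function is affine on $J$.

By (b), each coordinate of $w_{j+1}$ has norm at least $|w_{j+1}|_\rho/2$ on $J$. Since $u_j=D_jw_{j+1}$, the function

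$$\log|w_j|_\rho-\log|w_{j+1}|_\rho$$

lies within $\log2$ of $n_j\max(\log(\rho/\rho_j),0)$ on $J$. For large $j$ it is also affine in $\log\rho$. But $n_j\to\infty$, and infinitely many $\rho_j$ lie in a fixed compact subinterval of the interior of $J$. This is a contradiction. ∎

### 5.2. Passage from annuli to the Robba ring

**Corollary 5.2-1.** *Let $N$ be as in Theorem 5.1-1. For every $r<1$, the topology $\mathcal T_{0,Q}$ on $N_{[r,1[}$ is separated and differs from the natural topology. In $\mathcal R\otimes N$, zero is dense for $\mathcal T_{0,Q}$.*

*Proof.* By [CM3, 3.2-1], the closure of zero in $N_{[r,1[}$ is a differential submodule with free quotient. By irreducibility it is zero or the whole module. In the second case, [CM3, 6.1-10] says that $N$ has no nonzero solution on the generic discs near the boundary, contrary to the Robba property. So the topology is separated.

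The sequences $(\theta_ke_i)_k$ are bounded for $\mathcal T_{0,Q}$. If this were the natural topology, $N_{]r,1[}$ would be bounded, and Theorem 4.2-1 would contradict irreducibility.

Finally, $\mathcal R\otimes N$ has no quotient of rank one. By Corollary 4.3-1 its separated quotient is zero. ∎

Thus the comparison map of [CM3, 3.2-7] need not be surjective, and the analogue of [CM3, Conjecture 6.1-5] on a fixed annulus is false.

## 6. Exponents of second order equations over a number field

### 6.1. Results used

Let $P$ be a differential operator with polynomial coefficients over $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$. Let $D$ be an open disc with centre in $\overline{\mathbb Q}_p$ and radius in $p^{\mathbb Q}$. The *exponent* of $P$ at $D$ is the exponent of the largest quotient of its module that has the Robba property near the boundary of $D$ ([CM3, 7.2, 7.3]).

Conjecture 7.7-1 of [CM3] predicts that the entries of the exponent and their differences are non-Liouville, and that only finitely many exponents occur as the radius varies. By [CM3, 7.4-1], the non-Liouville property implies that $P$ has an index on the analytic functions on $D$.

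We use three known facts.

- **(F1)** If all solutions of $y''+ay'+by=0$ converge on the generic disc of radius $\rho$, then $|b|_\rho\le\rho^{-2}$ ([Y]; [K1, Ch. 6]).
- **(F2)** Let $G$ be analytic on $|x|\le\rho$, and suppose the differences of the eigenvalues of $G(0)$ are non-Liouville. Suppose all solutions of $\theta y=Gy$ converge on the generic disc of radius $\rho$. Then these eigenvalues lie in $\mathbb Z_p$, and on $0<|x|<\rho$ the system is equivalent to one with a constant matrix having the same eigenvalues modulo $\mathbb Z$. This is Christol's transfer theorem ([C]; [K1, Ch. 13]).
- **(F3)** Algebraic numbers are not $p$-adic Liouville numbers, by Liouville's inequality.

### 6.2. The conjecture at almost all primes

**Theorem 6.2-1.** *Let $P$ be an operator of order two with polynomial coefficients over a number field, whose Wronskian is an algebraic function. For all but finitely many primes $p$, all embeddings in $\overline{\mathbb Q}_p$ and all discs $D$, the exponent of $P$ at $D$ is one of the following:*

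- *empty;*
- *zero;*
- *the pair of formal exponents at a regular singular point, possibly $\infty$.*

*Hence [CM3, Conjecture 7.7-1] holds for $P$ at these primes, and $P$ has an index on every such disc.*

*Proof.* Write the equation as $y''+ay'+by=0$. The hypothesis on the Wronskian means that $a=\sum c_s/(x-s)$ with $c_s\in\mathbb Q$. If $b\ne0$, write $b=f/\prod(x-s)^{m_s}$ in lowest terms. After excluding finitely many primes we may assume:

- all $c_s$ lie in $\mathbb Z_p$;
- the finite singular points are integral and have distinct reductions;
- $f$ is integral, and its leading coefficient and its values at the poles of $b$ are units.

The Wronskian $\prod(x-s)^{-c_s}$ then converges on every generic disc, so the determinant has the Robba property.

Suppose that near the boundary of $D$ the module of $P$ has a rank one quotient $L$ with the Robba property. The kernel is $\det\otimes L^{-1}$, which has this property too. The Robba property is stable under extensions, so the whole module has it. Thus either the exponent is empty, or the whole module has the Robba property near the boundary of $D$. Assume the latter, and let $r$ be the radius of $D$.

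If $D$ contains no singular point, (F2) at its centre shows that the exponent is zero.

Suppose $D$ contains a singular point $s$ and $r\le1$. Then $s$ is the only one in $D$, and we take it as the centre. If $s$ were irregular, we would have $m_s\ge3$ and $|b|_\rho=\rho^{-m_s}>\rho^{-2}$ for $\rho<1$, contrary to (F1). So $s$ is regular. Its formal exponents are algebraic, and (F2) applies by (F3).

Suppose finally that $D$ contains a singular point and $r>1$. We may take $0$ as the centre. There is no finite singular point with $|x|>1$. If $\infty$ were irregular, we would have $\deg b\ge-1$ and $|b|_\rho=\rho^{\deg b}>\rho^{-2}$ for $\rho>1$, again contrary to (F1). So (F2) applies at $\infty$, in the coordinate $1/x$.

In all cases the exponent belongs to a finite list of tuples of algebraic numbers, and (F3) completes the proof. ∎

The theorem applies to every equation $y''=Q(x)y$ with $Q\in\overline{\mathbb Q}(x)$, whatever its accessory parameters.

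**Remark 6.2-2.** The proof needs the hypothesis on the Wronskian. For $p$ odd and $\alpha\in\mathbb Z_p$, the equation $y''-xy'+\alpha y=0$ has no singular point in the open unit disc. Yet it has the solution

$$x^\alpha\sum_{k\ge0}\frac{(-1)^k\,\alpha(\alpha-1)\cdots(\alpha-2k+1)}{2^k\,k!}\,x^{-2k}\in\mathcal Rx^\alpha.$$

When only part of a module has the Robba property, (F2) says nothing about its exponent. That case, and the primes at which singular points collide, are left open here.

## References

[AK] D. V. Anosov and A. B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, *Trans. Moscow Math. Soc.* 23 (1970).

[C] G. Christol, Un théorème de transfert pour les disques singuliers réguliers, *Astérisque* 119–120 (1984).

[CM1] G. Christol and Z. Mebkhout, Sur le théorème de l'indice des équations différentielles $p$-adiques I, *Ann. Inst. Fourier* 43 (1993).

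[CM2] G. Christol and Z. Mebkhout, Sur le théorème de l'indice des équations différentielles $p$-adiques II, *Ann. of Math.* 146 (1997).

[CM3] G. Christol and Z. Mebkhout, Sur le théorème de l'indice des équations différentielles $p$-adiques III, *Ann. of Math.* 151 (2000).

[Cr] R. Crew, Finiteness theorems for the cohomology of an overconvergent isocrystal on a curve, *Ann. Sci. École Norm. Sup.* 31 (1998).

[D] B. Dwork, On exponents of $p$-adic differential modules, *J. Reine Angew. Math.* 484 (1997).

[DR] B. Dwork and P. Robba, Effective $p$-adic bounds for solutions of homogeneous linear differential equations, *Trans. Amer. Math. Soc.* 259 (1980).

[GH] W. H. Gottschalk and G. A. Hedlund, *Topological Dynamics*, Amer. Math. Soc., 1955.

[I] A. W. Ingleton, The Hahn–Banach theorem for non-Archimedean valued fields, *Proc. Cambridge Philos. Soc.* 48 (1952).

[K1] K. S. Kedlaya, *$p$-adic Differential Equations*, Cambridge University Press, 2010.

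[K2] K. S. Kedlaya, Local and global structure of connections on nonarchimedean curves, *Compos. Math.* 151 (2015).

[L] M. Lazard, Les zéros des fonctions analytiques d'une variable sur un corps valué complet, *Publ. Math. IHÉS* 14 (1962).

[M] K. Mahler, An interpolation series for continuous functions of a $p$-adic variable, *J. Reine Angew. Math.* 199 (1958).

[W] P. Wang, On generalized Fuchs theorem over $p$-adic polyannuli, arXiv:2206.13065.

[Y] P. T. Young, Radii of convergence and index for $p$-adic differential operators, *Trans. Amer. Math. Soc.* 333 (1992).
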